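\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathfrak{M}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Forb}{Forb}

\title[Universal families from three-amalgamation]{Universal families from three-amalgamation in classes with function symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

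\begin{document}

\begin{abstract}
Shelah has asked for the best condition under which a class of structures has no universal member in cardinals far from GCH. We study this question for classes of structures with relations and partial functions. Suppose that any three members meeting in closed substructures can be amalgamated without new function values. We show that for uncountable regular $\kappa$ and $\lambda=\kappa^{+n}$, it is consistent that $2^\kappa$ is arbitrarily large while $\lambda^+$ members of size $\lambda$ are jointly universal. For free amalgamation classes defined by forbidding homomorphic images, the converse is a theorem of ZFC. Thus three-amalgamation is the exact dividing line for these classes, and there are non-simple classes on both sides of it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General motivation and history}

For a class $\K$ of structures, let $\univ(\K,\lambda)$ be the least size of a family of members of $\K$, each of cardinality at most $\lambda$, such that every member of cardinality at most $\lambda$ embeds into one of them. Under GCH this number is $1$ for every complete first-order theory $T$ and every $\lambda>|T|$. When GCH fails the answer depends on $T$, and Shelah has proposed to classify theories accordingly.

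Kojman and Shelah \cite{KS92} used club guessing to show that a theory with the strict order property has no universal model in a regular $\lambda$ with $\kappa^+<\lambda<2^\kappa$. Shelah weakened the hypothesis to $\mathrm{SOP}_4$ \cite{Sh96} and obtained similar results from the olive property \cite{Sh16}. He then asked whether there is a best such condition, and whether an $\mathrm{NSOP}_3$ theory can satisfy it \cite[Question 0.1]{Sh16}.

By work of Mutchnik \cite{Mut} and Chernikov \cite{Che26}, $\mathrm{NSOP}_3$ is the same as $\mathrm{NSOP}_1$, which is characterized by a form of the independence theorem \cite{CR16}. One may therefore expect the line to be drawn by the amalgamation of triangles. We confirm this for a family of classes with function symbols.

\subsection{Known consistency results}

The closest earlier results are the following.

\begin{fact}\label{known}
Each of the following is consistent.
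\begin{enumerate}
\item \cite{Sh90} There is a universal graph in $\lambda$, where $\kappa=\kappa^{<\kappa}<\lambda<2^\kappa$ and $\lambda$ is any prescribed regular cardinal.
\item \cite{Mek90} CH fails, and universal theories of relational structures with joint embedding and amalgamation of $\mathcal P^-(3)$-diagrams have universal models in $\aleph_1$. For $\mathcal P^-(4)$-diagrams there is a similar result in $\aleph_2$.
\item\label{known3} \cite{Sh93,DS04} $\kappa=\kappa^{<\kappa}$ and $\univ(\K,\kappa^+)\le\kappa^{++}<2^\kappa$, where $\K$ is the class of triangle-free graphs, or of models of the theory $T^*_{\mathrm{feq}}$ of parametrized equivalence relations.
\end{enumerate}
\end{fact}

Triangle-free graphs do not amalgamate triangles, so by (\ref{known3}) the line cannot be seen at $\kappa^+$. Above $\kappa^+$, the results in Fact \ref{known} concern relational vocabularies only. Function symbols matter because a single unconstrained binary function already gives the tree property. For $T^*_{\mathrm{feq}}$ there are non-existence theorems under additional set-theoretic assumptions \cite{Sh93,DS06,Sh21}.

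\subsection{Amalgamation with function symbols}

Our vocabularies consist of relation symbols and \emph{partial} function symbols, all of positive finite arity. Structures may be empty. A subset of a structure $A$ is \emph{closed} if it is closed under the functions of $A$ wherever they are defined, and $\cl_A$ is the corresponding closure operator. We write $B\le A$ if $B$ is the structure induced on a closed subset of $A$. An \emph{embedding} is an isomorphism onto such a $B$. For total structures this is the usual notion. See \cite{EHN21} for a similar setting.

Two structures \emph{match} if their intersection is closed in both and they induce the same structure on it. The \emph{union} of a family of pairwise matching structures $A_i$ is formed by taking the unions of the universes, of the relations, and of the graphs of the functions. Each $A_i$ is a closed substructure of it. An \emph{amalgam} of the $A_i$ is a structure $A$ with the same universe and the same functions as the union, such that $A_i\le A$ for all $i$. Note that a subset of an amalgam is closed if and only if its trace on each $A_i$ is closed.

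\begin{defin}
A class $\K$ with a nonempty member is a \emph{$3$-amalgamation class} if:
\begin{enumerate}
\item $\K$ is closed under isomorphisms, closed substructures, and unions of $\le$-directed systems.
\item Any three pairwise matching members of $\K$ have an amalgam in $\K$.
\end{enumerate}
\end{defin}

Taking one of the three structures to be empty, we see that two matching members also have an amalgam. Hence $\K$ has arbitrarily large members, and every member of size at most $\lambda$ embeds into one of size $\lambda$ when the vocabulary has size at most $\lambda$.

A structure belongs to $\K$ if and only if its finitely generated closed substructures do. We use this to interpret $\K$ in forcing extensions, none of which will add new finitely generated structures.

For a set $\mathcal F$ of finite structures, $\Forb(\mathcal F)$ is the class of structures that receive no homomorphism from a member of $\mathcal F$. Here a homomorphism is a map preserving the relations and the graphs of the functions. Such a class has \emph{free amalgamation} if the union of two matching members is a member.

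\subsection{Statement and discussion of the main theorem}

A forcing is \emph{$\sigma$-closed} if descending sequences of length less than $\sigma$ have lower bounds.

\begin{theorem}[Main Theorem]\label{main}
\emph{If}:
\begin{enumerate}
\item GCH holds.
\item $\kappa$ is an uncountable regular cardinal and $\lambda=\kappa^{+n}$, where $1\le n<\omega$.
\item $\chi>\lambda^+$ is regular.
\item $\K$ is a $3$-amalgamation class in a vocabulary of size less than $\kappa$.
\end{enumerate}
\emph{Then} there is a $\kappa$-closed, cofinality-preserving forcing extension in which $2^\kappa=2^\lambda=\chi$ and $\univ(\K,\lambda)\le\lambda^+$.
\end{theorem}

The hypothesis on $\K$ is the same for every $n$: no amalgamation of more than three structures is required. For classes given by forbidden homomorphic images it cannot be weakened.

\begin{theorem}\label{converse}
Let $\K=\Forb(\mathcal F)$ have a nonempty member and free amalgamation. Suppose that $\K$ is not a $3$-amalgamation class. If $\kappa$ is infinite, $3\le n<\omega$, and $\lambda=\kappa^{+n}<2^\kappa$, then $\univ(\K,\lambda)\ge2^\kappa$.
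\end{theorem}

Together the two theorems answer Shelah's question for these classes, with universality measured by $\univ$.

\begin{corollary}\label{dichotomy}
Assume GCH. Let $\K=\Forb(\mathcal F)$ have a nonempty member, free amalgamation, and a vocabulary of size less than the uncountable regular cardinal $\kappa$. Let $\lambda=\kappa^{+n}$ with $3\le n<\omega$. The following are equivalent:
\begin{enumerate}
\item $\K$ is a $3$-amalgamation class.
\item Some $\kappa$-closed, cardinal-preserving forcing extension satisfies $\lambda<2^\kappa$ and $\univ(\K,\lambda)<2^\kappa$.
\end{enumerate}
\end{corollary}
\begin{proof}
One direction is Theorem \ref{main}. For the other, a failure of (1) is witnessed by the same three structures in the extension. Free amalgamation also persists, since a failure of it is witnessed by finite structures (see the proof of Theorem \ref{converse}). Now apply Theorem \ref{converse} in the extension.
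\end{proof}

The next example shows that the line depends on how the functions and the relations interact.

\begin{example}\label{lines}
Fix $k\ge3$. Take a binary relation $R$ and binary functions $F_{ijm}$ for $i,j,m<k$ with $i\neq j$. A \emph{line} is a $k$-tuple $\bar a$ such that $F_{ijm}(a_i,a_j)=a_m$ for all such $i,j,m$. Let $\Theta_k$ consist of two disjoint lines $\bar a,\bar b$ with $R(a_i,b_i)$ for all $i<k$, and no other relations or function values. Then $\Forb(\Theta_k)$ has free amalgamation, and it is a $3$-amalgamation class if and only if $k\ge4$.
\end{example}
\begin{proof}
Consider a homomorphic image of $\Theta_k$ in a union of fewer than $k$ pairwise matching structures. Two of the $k$ edges lie in the same piece. That piece is closed, so it contains the whole image. This gives the positive assertions.

The structure $\Theta_3$ is the union of its closed substructures on $\{a_0,a_1,a_2,b_0\}$, $\{b_0,b_1,b_2,a_1\}$, and $\{a_2,b_2\}$. These belong to $\Forb(\Theta_3)$, since the only endomorphism of $\Theta_3$ is the identity. They have no amalgam in $\Forb(\Theta_3)$.
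\end{proof}

Both $\Forb(\Theta_3)$ and $\Forb(\Theta_4)$ leave the functions unconstrained when $R$ is empty, so both exhibit the tree property. Here are some other contexts in which the main theorem applies.

\begin{corollary}\label{contexts}
The conclusion of Theorem \ref{main} holds for each of the following classes, in vocabularies of size less than $\kappa$.
\begin{enumerate}
\item\label{c1} All expansions by total functions of the members of a relational $3$-amalgamation class. In particular, all algebras in a given vocabulary.
\item\label{c2} The models of $T^*_{\mathrm{feq}}$, with elementary embeddings.
\item\label{c3} Steiner triple systems.
\end{enumerate}
\end{corollary}
\begin{proof}
In (\ref{c1}), the expansions by partial functions form a $3$-amalgamation class. Extend the functions of the members of a universal family arbitrarily to total ones.

For (\ref{c2}), code a family of equivalence relations $E_z$ by a binary function $F$ such that $F(z,x)$ is a chosen representative of the $E_z$-class of $x$. Conversely, an algebra $(N,F)$ gives equivalence relations on one copy of $N$, indexed by a second copy, by declaring $x\,E_z\,y$ when $F(z,x)=F(z,y)$. Apply (\ref{c1}), extend the resulting structures to models of $T^*_{\mathrm{feq}}$, and use quantifier elimination.

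For (\ref{c3}), regard a partial Steiner triple system as the partial operation giving the third point of a triple. Unions of matching partial systems are partial systems, and each partial system has a free completion.
\end{proof}

\subsection{The method and its limits}

The forcing is a finite sequence of stages with smaller and smaller conditions. This follows Baumgartner's method of thinning out almost disjoint families \cite{Bau76}, which Shelah applied to universal graphs in \cite{Sh90}. With function symbols, almost disjointness is too weak. Each stage must produce substructures that are \emph{almost free}: each has small intersection with the substructure generated by finitely many others and finitely many points. The main task is to find an ordering of conditions that enforces this and still has the chain condition.

We do not settle Shelah's question for arbitrary first-order theories, where the independence theorem may force new algebraic elements. We obtain $\lambda^+$ jointly universal structures rather than a single one, as in Fact \ref{known}(\ref{known3}). We also do not know whether Theorem \ref{converse} holds for $n=2$.

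\section{Proof of the main theorem}

Fix $\kappa,\lambda,\chi$ as in Theorem \ref{main}. We first define the object that each stage passes to the next.

\begin{defin}\label{frame}
Let $\kappa\le\sigma\le\lambda$.
\begin{enumerate}
\item A \emph{$\sigma$-frame} consists of a set $N$ of size at most $\lambda$, a finitary closure operator $\cl$ on $N$, and injections $e_\alpha:\lambda\to N$ for $\alpha\in I$, where $|I|\le\chi$. Writing $D_\alpha=\ran e_\alpha$, we require:
\begin{enumerate}
\item The closure of a finite set has size at most $\sigma$.
\item\label{free} If $\alpha\in I$, and $v\subseteq I\setminus\{\alpha\}$ and $z\subseteq N$ are finite, then
\[
\Big|\,D_\alpha\cap\cl\Big(z\cup\bigcup_{\beta\in v}D_\beta\Big)\Big|\le\sigma .
\]
\end{enumerate}
\item $e_\alpha$ \emph{fits} a structure $M$ with universe $\lambda$ if $e_\alpha(F^M(\bar a))\in\cl(e_\alpha(\bar a))$ whenever $F^M(\bar a)$ is defined.
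\item $(S)_\sigma$ says that there is a family of at most $\lambda^+$ many $\sigma$-frames with the following property. For every structure $M$ with universe $\lambda$ and at most $\sigma$ symbols, one of the frames has $\chi$ many indices $\alpha$ such that $e_\alpha$ fits $M$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{basic}\
\begin{enumerate}
\item\label{basic1} $(S)_\lambda$ holds.
\item\label{basic2} Frames witnessing $(S)_\sigma$ keep their property in every $\sigma^+$-c.c.\ extension, for structures in vocabularies from the ground model.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{basic1}), let $N=\lambda$, let every nonempty set have closure $N$, and let $e_\alpha$ be the identity for $\alpha<\chi$.

For (\ref{basic2}), the chain condition puts each value $F^M(\bar a)$ in a ground model set of size at most $\sigma$. Enumerate these sets using $\sigma$ operations for each $F$. This gives an algebra in the ground model, and any map that fits it also fits $M$.
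\end{proof}

Until the end of Proposition \ref{step} we assume:

\begin{hyp}\label{hyp}\
\begin{enumerate}
\item $\kappa\le\sigma\le\lambda$, $\sigma^{<\sigma}=\sigma$, and $\chi^\lambda=\chi$.
\item $(S)_\sigma$ holds.
\item $\K$ is a $3$-amalgamation class in a vocabulary of size less than $\sigma$.
\end{enumerate}
\end{hyp}

The proof has two steps. First we define a forcing that embeds many members of $\K$ into a single new one, and give a criterion for two conditions to be compatible. Only this step uses amalgamation. Second we iterate the forcing, and use the frames to show that any $\sigma^+$ conditions include two that meet the criterion.

For the first step, fix a $\sigma$-frame, a set $I'\subseteq I$, and structures $M_\alpha\in\K$ with universe $\lambda$ such that $e_\alpha$ fits $M_\alpha$, for $\alpha\in I'$.

\begin{defin}\label{poset}
A condition in $\Q$ is a pair $p=(A_p,\seq{f^p_\alpha:\alpha\in w_p})$ such that:
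\begin{enumerate}
\item $w_p\subseteq I'$ and $|w_p|<\sigma$.
\item $A_p\in\K$ has as its universe a subset of $N\times\sigma$ of size less than $\sigma$.
\item $f^p_\alpha$ embeds a closed substructure of $M_\alpha$ into $A_p$, and $f^p_\alpha(a)\in\{e_\alpha(a)\}\times\sigma$ for all $a$ in its domain. We write $p_\alpha$ for its range.
\item $A_p$ is an amalgam of the $p_\alpha$.
\end{enumerate}
We let $q\le p$ if $A_p\le A_q$, $w_p\subseteq w_q$, $f^p_\alpha\subseteq f^q_\alpha$ for $\alpha\in w_p$, and:
\begin{itemize}
\item[$(*)$] Suppose that $v\subseteq w_p$ and that $Y$ is closed in $A_p$ and contains $p_\alpha$ for all $\alpha\in v$. Then there is a closed $Y^*\subseteq A_q$, containing $q_\alpha$ for all $\alpha\in v$, such that $Y^*\cap A_p=Y$ and $Y^*\cap q_\beta\subseteq Y$ for all $\beta\in w_p\setminus v$.
\end{itemize}
\end{defin}

\begin{remark}\label{rmk}\
\begin{enumerate}
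\item\label{rmk1} If some $Y^*$ works in $(*)$, then so does the closure of $Y\cup\bigcup_{\alpha\in v}q_\alpha$.
\item\label{rmk2} Taking $v=\{\beta\}$ and $Y=p_\beta$ shows that $q\le p$ implies $q_\beta\cap A_p=p_\beta$ for all $\beta\in w_p$.
\item\label{rmk3} If $Z\subseteq N$ is closed, then $A_p\cap(Z\times\sigma)$ is closed in $A_p$. Indeed its trace on each $p_\alpha$ is closed, because $e_\alpha$ fits $M_\alpha$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{closure}\
\begin{enumerate}
\item\label{cl1} The ordering of $\Q$ is transitive.
\item\label{cl2} The coordinatewise union of a descending sequence of length less than $\sigma$ is a lower bound.
\item\label{cl3} For $\alpha\in I'$ and $a<\lambda$, the conditions $q$ with $a\in\dom f^q_\alpha$ are dense.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{cl1}) Let $s\le q\le p$. Given $v$ and $Y$ for $p$, apply $(*)$ twice to get $Y^*\subseteq A_q$ and then $Y^{**}\subseteq A_s$. Clearly $Y^{**}\cap A_p=Y$. For $\beta\in w_p\setminus v$, Remark \ref{rmk}(\ref{rmk2}) gives
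\[
Y^{**}\cap s_\beta\subseteq Y^*\cap s_\beta=Y^*\cap q_\beta\subseteq Y.
\]

(\ref{cl2}) The union is a condition because $\K$ is closed under directed unions. Given $v$ and $Y$ for one member of the sequence, the closures in Remark \ref{rmk}(\ref{rmk1}) increase along the later members. Their union witnesses $(*)$.

(\ref{cl3}) A new index can be added with the empty map, so assume $\alpha\in w_p$. The closure of $\dom f^p_\alpha\cup\{a\}$ in $M_\alpha$ has size less than $\sigma$. Extend $f^p_\alpha$ to it using unused second coordinates, and let $q_\alpha$ be the image structure. It meets $A_p$ in $p_\alpha$, so we can let $A_q\in\K$ be an amalgam of $A_p$ and $q_\alpha$. For $(*)$, take $Y^*=Y\cup q_\alpha$ if $\alpha\in v$, and $Y^*=Y$ otherwise.
\end{proof}

We now give the criterion for compatibility. In clause (\ref{t3}) below it would not be enough to ask that the sets $p_\alpha\setminus r$ be pairwise disjoint. In $\Forb(\Theta_4)$, four of them could each contain one point of a line, and the $M_\alpha$ could require each of these points to be $R$-related to its counterpart in $q$.

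\begin{lemma}\label{twins}
Let $p,q\in\Q$, $r=A_p\cap A_q$, and $w=w_p\cap w_q$. Assume:
\begin{enumerate}
\item\label{t1} There are a bijection $\alpha\mapsto\alpha'$ from $w_p$ to $w_q$ fixing $w$ pointwise, and an isomorphism $\pi:A_p\to A_q$ fixing $r$ pointwise, such that $\pi[p_\alpha]=q_{\alpha'}$ for all $\alpha\in w_p$.
\item\label{t2} $r$ is closed in $A_p$.
\item\label{t3} For $\alpha\in w$, the closure of $r\cup\bigcup_{\beta\in w\setminus\{\alpha\}}p_\beta$ in $A_p$ meets $p_\alpha$ inside $r$.
\item\label{t4} For $\alpha\in w$, $f^p_\alpha\cup f^q_\alpha$ is a function.
\end{enumerate}
Then $p$ and $q$ are compatible.
\end{lemma}
\begin{proof}
By (\ref{t1}), clauses (\ref{t2}) and (\ref{t3}) also hold for $q$, and $p_\alpha\cap r=q_\alpha\cap r$ for $\alpha\in w$.

For $\alpha\in w$, the function $f^p_\alpha\cup f^q_\alpha$ is injective because $e_\alpha$ is. Extend it to a map $f^s_\alpha$ on the closure of its domain in $M_\alpha$, using second coordinates that do not occur in $p$ or $q$ and that differ for different $\alpha$. Let $E_\alpha\in\K$ be the image structure. Then
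\[
E_\alpha\cap A_p=p_\alpha,\qquad E_\alpha\cap A_q=q_\alpha,\qquad E_\alpha\cap E_\beta\subseteq r\quad(\alpha\ne\beta),
\]
where the last inclusion uses (\ref{t3}).

\medskip
\noindent\textbf{Claim.} The structures $A_p$, $A_q$, and $E_\alpha$ $(\alpha\in w)$ have an amalgam $A_s\in\K$.

\medskip
\noindent\textbf{Proof of Claim.} Enumerate $w$ as $\seq{\alpha_j:j<\gamma}$. For $j\le\gamma$ let
\[
J_j=\cl_{A_q}\Big(r\cup\bigcup_{i<j}q_{\alpha_i}\Big).
\]
We build an increasing continuous chain $\seq{C_j:j\le\gamma}$ in $\K$ such that $C_j$ is an amalgam of $A_p$, $J_j$, and $E_{\alpha_i}$ $(i<j)$. Start with $C_0=A_p$ and take unions at limits. At a successor step we have
\[
C_j\cap J_{j+1}=J_j,\qquad C_j\cap E_{\alpha_j}=p_{\alpha_j},\qquad J_{j+1}\cap E_{\alpha_j}=q_{\alpha_j}.
\]
The middle equality holds because $J_j\cap q_{\alpha_j}\subseteq r$, by (\ref{t3}) for $q$. Each intersection is a closed substructure of both sides. So $C_j$, $J_{j+1}$, and $E_{\alpha_j}$ pairwise match, and we let $C_{j+1}\in\K$ be an amalgam of them. Finally $C_\gamma\cap A_q=J_\gamma$, and we let $A_s\in\K$ be an amalgam of $C_\gamma$ and $A_q$. \hfill$\dagger_{\text{Claim}}$

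\medskip
Let $w_s=w_p\cup w_q$, keeping the old maps at indices outside $w$. Then $s$ is a condition. By symmetry it remains to check $(*)$ for $s\le p$. Given $v$ and $Y$, put
\[
Y'=\cl_{A_q}\Big((Y\cap r)\cup\bigcup_{\alpha\in v\cap w}q_\alpha\Big),\qquad
Y^*=Y\cup Y'\cup\bigcup_{\alpha\in v\cap w}E_\alpha .
\]
The set $\pi[Y]$ is closed and contains the generators of $Y'$. Hence $Y'\subseteq\pi[Y]$, and so $Y'\cap r=Y\cap r$. It follows that $Y^*\cap A_p=Y$ and $Y^*\cap A_q=Y'$.

Let $\beta\in w\setminus v$. By (\ref{t3}) for $q$ we have $Y'\cap q_\beta\subseteq r$, so $Y'\cap q_\beta\subseteq Y\cap p_\beta$. Therefore $Y^*\cap E_\beta=Y\cap p_\beta$, which is closed in $E_\beta$.

Thus $Y^*$ has closed trace on every piece of the amalgam, so it is closed in $A_s$. The same computations give the other requirements of $(*)$, since $s_\alpha=E_\alpha$ for $\alpha\in w$ and $s_\alpha=p_\alpha$ for $\alpha\in w_p\setminus w$.
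\end{proof}

We turn to the second step.

\begin{prop}\label{step}
There is a $\sigma$-closed, $\sigma^+$-c.c.\ forcing with a dense subset of size at most $\chi$ that adds, for each $\xi<\lambda^+$, a structure $B_\xi\in\K$ of size at most $\lambda$ and embeddings $g_{\xi,\alpha}:M_{\xi,\alpha}\to B_\xi$ for $\alpha\in I_\xi$, where $|I_\xi|\le\chi$. In the extension:
\begin{enumerate}
\item\label{s1} For every $M\in\K$ with universe $\lambda$ there is $\xi$ such that $M=M_{\xi,\alpha}$ for $\chi$ many $\alpha\in I_\xi$.
\item\label{s2} If $\alpha\in I_\xi$, and $v\subseteq I_\xi\setminus\{\alpha\}$ and $z\subseteq B_\xi$ are finite, then the closure of $z\cup\bigcup_{\beta\in v}\ran g_{\xi,\beta}$ meets $\ran g_{\xi,\alpha}$ in fewer than $\sigma$ points.
\end{enumerate}
\end{prop}
\begin{proof}
List the frames witnessing $(S)_\sigma$ as $\seq{\mathfrak F_\xi:\xi<\lambda^+}$, each appearing cofinally often. We define an iteration $\seq{\PP_\xi,\dot\Q_\xi:\xi<\lambda^+}$ with supports of size less than $\sigma$, and let $\PP$ be its limit.

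Claims 1 and 2 below apply to each $\PP_\xi$, and show inductively that $2^\lambda\le\chi$ in $V^{\PP_\xi}$. Work there, and consider the structures $M\in\K$ with universe $\lambda$ that are fitted by $\chi$ many maps of $\mathfrak F_\xi$. There are at most $\chi$ such $M$. So we can give each of them $\chi$ many indices whose maps fit it, with disjoint sets of indices for different $M$. This defines $I_\xi$ and the $M_{\xi,\alpha}$. Let $\Q_\xi$ be the corresponding forcing from Definition \ref{poset}.

By Lemma \ref{closure}, the iteration is $\sigma$-closed. In particular every condition of $\Q_\xi$ lies in the ground model. Call $p\in\PP$ \emph{determined} if each $p(\xi)$ is the canonical name of a ground model object.

\medskip
\noindent\textbf{Claim 1.} The determined conditions are dense, and there are at most $\chi$ of them.

\medskip
\noindent\textbf{Proof of Claim 1.} Given $p^0$, use closure to choose $p^{m+1}\le p^m$ such that $p^{m+1}\rest\xi$ decides $p^m(\xi)$ for every $\xi$ in the support of $p^m$. At each coordinate, let $p(\xi)$ be the union of the decided values. By induction on $\xi$ and Lemma \ref{closure}(\ref{cl2}), $p\rest\xi$ is a condition below every $p^m\rest\xi$. The count follows from $\chi^{<\sigma}=\chi$. \hfill$\dagger_{\text{Claim 1}}$

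\medskip
\noindent\textbf{Claim 2.} $\PP$ is $\sigma^+$-c.c.

\medskip
\noindent\textbf{Proof of Claim 2.} Let $X$ be a set of $\sigma^+$ determined conditions. For a large regular $\theta$, take $\EE\prec H(\theta)$ of size $\sigma$, closed under sequences of length less than $\sigma$, with $\sigma\subseteq\EE$ and with $X$, the vocabulary, and $\seq{\mathfrak F_\xi:\xi<\lambda^+}$ in $\EE$. Pick $p\in X\setminus\EE$, and let $u$ be the intersection of its support with $\EE$. For $\xi\in u$ put
\[
r_\xi=A_{p(\xi)}\cap\EE,\qquad w_\xi=w_{p(\xi)}\cap\EE .
\]
The isomorphism type of $(A_{p(\xi)},\seq{p(\xi)_\alpha:\alpha\in w_{p(\xi)}})$, with the points of $r_\xi$ and the indices in $w_\xi$ named, is coded by fewer than $\sigma$ elements of $\EE$. So the sequence of these codes belongs to $\EE$. By elementarity, some $q\in X\cap\EE$ has support containing $u$ and realizes the same types over the $r_\xi$ and $w_\xi$.

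Every element of $\EE$ of size at most $\sigma$ is a subset of $\EE$. Hence the supports of $p$ and $q$ meet exactly in $u$. For $\xi\in u$ we likewise have $A_{p(\xi)}\cap A_{q(\xi)}=r_\xi$ and $w_{p(\xi)}\cap w_{q(\xi)}=w_\xi$.

Fix $\xi\in u$, and use the notation of Definition \ref{frame} for $\mathfrak F_\xi$. We check the hypotheses of Lemma \ref{twins} for $p(\xi)$ and $q(\xi)$.
\begin{itemize}
\item Clause (\ref{t1}) holds by the choice of $q$.
\item The set $N\cap\EE$ is closed, since closures of finite sets have size at most $\sigma$. So (\ref{t2}) follows from Remark \ref{rmk}(\ref{rmk3}).
\item For $\alpha\in w_\xi$, let $Z$ be the closure of $(N\cap\EE)\cup\bigcup_{\beta\in w_\xi\setminus\{\alpha\}}D_\beta$. Then $Z\cap D_\alpha$ is a union of sets as in Definition \ref{frame}(\ref{free}). Each of them belongs to $\EE$ and has size at most $\sigma$, so $Z\cap D_\alpha\subseteq\EE$. Applying Remark \ref{rmk}(\ref{rmk3}) to $Z$ gives (\ref{t3}).
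\item Let $\alpha\in w_\xi$ and let $a$ be in the domains of both $f^{p(\xi)}_\alpha$ and $f^{q(\xi)}_\alpha$. Then $a\in\EE$, so $f^{p(\xi)}_\alpha(a)\in r_\xi$. This point is fixed by $\pi$, hence lies in $q(\xi)_\alpha$. Its first coordinate is $e_\alpha(a)$, so it equals $f^{q(\xi)}_\alpha(a)$. This is (\ref{t4}).
\end{itemize}
Thus any common extension of $p\rest\xi$ and $q\rest\xi$ forces $p(\xi)$ and $q(\xi)$ to be compatible. Choosing names for common extensions by induction on $\xi$, we obtain a common extension of $p$ and $q$. \hfill$\dagger_{\text{Claim 2}}$

\medskip
Let $G_\xi$ be the generic filter on $\Q_\xi$, and put $B_\xi=\bigcup_{p\in G_\xi}A_p$ and $g_{\xi,\alpha}=\bigcup_{p\in G_\xi}f^p_\alpha$. Then $B_\xi\in\K$, and by Lemma \ref{closure}(\ref{cl3}) each $g_{\xi,\alpha}$ is an embedding of all of $M_{\xi,\alpha}$.

By the chain condition, every $M\in\K$ with universe $\lambda$ appears at some stage before $\lambda^+$. By Lemma \ref{basic}(\ref{basic2}), one of the frames has $\chi$ many maps that fit $M$, and this frame is used at a later stage. This proves (\ref{s1}).

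For (\ref{s2}), take $p\in G_\xi$ with $z\subseteq A_p$ and $v\cup\{\alpha\}\subseteq w_p$. Let $Y$ be the closure of $z\cup\bigcup_{\beta\in v}p_\beta$ in $A_p$. By $(*)$, for every $q\le p$ the closure of $Y\cup\bigcup_{\beta\in v}q_\beta$ meets $q_\alpha$ inside $Y$. Taking the directed union over $q\in G_\xi$, we see that the intersection in (\ref{s2}) is contained in $Y$, and $|Y|<\sigma$.
\end{proof}

We now put the stages together.

\begin{proof}[Proof of Theorem \ref{main}]
By downward induction on the finitely many cardinals $\sigma\in[\kappa,\lambda]$, we find a $\sigma^+$-closed, cofinality-preserving extension $V_\sigma$ of $V$ in which $(S)_\sigma$ holds and $\chi^\lambda=\chi$. By GCH in $V$ and closure, $\sigma^{<\sigma}=\sigma$ in such a model.

Lemma \ref{basic}(\ref{basic1}) allows us to take $V_\lambda=V$. Suppose that $V_\sigma$ is given and $\sigma=\tau^+$ with $\tau\ge\kappa$. Consider the class of \emph{all} structures in a vocabulary with $\tau$ function symbols of each positive arity. It is a $3$-amalgamation class. Let $V_\tau$ be the extension of $V_\sigma$ given by Proposition \ref{step} for this class. The forcing preserves cofinalities, and by its size and chain condition it preserves $\chi^\lambda=\chi$.

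In $V_\tau$, each $B_\xi$ with its closure operator and the maps $g_{\xi,\alpha}$ is a $\tau$-frame, by Proposition \ref{step}(\ref{s2}). An embedding of $M$ fits $M$. The functions of any structure with at most $\tau$ symbols form a reduct of a member of our class. So Proposition \ref{step}(\ref{s1}) gives $(S)_\tau$.

Finally, apply Proposition \ref{step} in $V_\kappa$ to the given class $\K$, with $\sigma=\kappa$. In the resulting model the $B_\xi$ witness $\univ(\K,\lambda)\le\lambda^+$, and $2^\lambda\le\chi$. Moreover, some $B_\xi$ has $\chi$ subsets of size $\lambda$ whose pairwise intersections have size less than $\kappa$. Choosing a subset of size $\kappa$ from each gives $\chi\le\lambda^\kappa=\lambda\cdot2^\kappa$. Hence $2^\kappa=2^\lambda=\chi$.
\end{proof}

\section{Proof of the converse}

Replacing $\kappa$ by $\kappa^{+(n-3)}$, we may assume throughout this section that $\lambda=\kappa^{+3}<2^\kappa$. We compute an invariant of embeddings in the manner of \cite{KS92}. The closed sets that we guess must be pairwise incomparable, so the usual club guessing does not apply. We adapt its proof by stabilization \cite[III.2]{Sh94}.

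Call $\seq{(x_j,Z_j):j<\kappa}$ a \emph{free sequence} if $x_j<\lambda$, $Z_j\subseteq\lambda$, and $x_i\in Z_j$ exactly when $i=j$. It is \emph{closed} in an algebra on $\lambda$ if every $Z_j$ is.

\begin{lemma}\label{guess}
There is a family $\mathcal G$ of at most $\lambda$ free sequences such that, for every algebra on $\lambda$ with at most $\kappa^+$ operations, some member of $\mathcal G$ is closed in it.
\end{lemma}
\begin{proof}
For $0<\beta<\lambda$ fix a surjection $h_\beta:\kappa^{++}\to\beta$, and let
\[
\mathcal Z=\{h_\beta[\xi]:0<\beta<\lambda,\ \xi<\kappa^{++}\}.
\]
Given an algebra with at most $\kappa^+$ operations, each $x<\lambda$ lies in a closed $Z_x\in\mathcal Z$: first choose a closed $\beta>x$, and then a suitable $\xi$. Since $|Z_x|<\kappa^{++}<\lambda$, the free set theorem \cite{Haj61} gives $\lambda$ many points $x$, none of which lies in the set $Z_y$ of another. So the algebra has a closed free sequence with terms in $\lambda\times\mathcal Z$.

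As $\lambda=\kappa^{+3}$, there is a family $\mathcal U$ of size $\lambda$ that is cofinal in $[\lambda\times\mathcal Z]^{\le\kappa}$. Suppose that the lemma fails. We build algebras $\mathfrak A_i$ for $i\le\kappa^+$, each with at most $\kappa^+$ operations, by adding operations and taking unions at limits. Given $\mathfrak A_i$, consider each $U\in\mathcal U$ that contains the terms of some free sequence closed in $\mathfrak A_i$, and choose one such sequence for $U$. At most $\lambda$ sequences are chosen, so there is an expansion $\mathfrak A_{i+1}$ in which none of them is closed.

Take a free sequence with terms in $\lambda\times\mathcal Z$ that is closed in $\mathfrak A_{\kappa^+}$, and take $U\in\mathcal U$ containing its terms. A sequence was chosen for $U$ at every stage. Hence the sets
\[
\{(x,Z)\in U: Z\text{ is closed in }\mathfrak A_i\}\qquad(i<\kappa^+)
\]
are strictly decreasing. This contradicts $|U|\le\kappa$.
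\end{proof}

For nonempty $J\subseteq\kappa$, let $\mathcal L_J$ consist of the sets $\{x_j:j\in J\}$, as $\seq{(x_j,Z_j):j<\kappa}$ ranges over $\mathcal G$. Define a tripartite graph $\Gamma_J$ with parts $\lambda$, $\{L^1:L\in\mathcal L_J\}$, and $\{L^2:L\in\mathcal L_J\}$. Join $x$ to $L^1$ and $L^2$ when $x\in L$, and join $L^1$ to $K^2$ when $L\cap K=\emptyset$. This graph is triangle-free and has size $\lambda$.

\begin{lemma}\label{invariant}
If $\Delta$ is a triangle-free graph of size at most $\lambda$, then there are at most $\lambda$ sets $J$ for which $\Gamma_J$ has a homomorphism to $\Delta$.
\end{lemma}
\begin{proof}
We may assume that the vertex set of $\Delta$ is $\lambda$. Let $\varphi:\Gamma_J\to\Delta$ be a homomorphism. For $L\in\mathcal L_J$, let $W(L)$ be the set of common neighbors of $\varphi(L^1)$ and $\varphi(L^2)$. Then $\varphi[L]\subseteq W(L)$. Since $\Delta$ is triangle-free, disjoint members of $\mathcal L_J$ have disjoint images under $W$.

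For each $y$ that lies in some $W(L)$, choose one such $L$ and call it $L_y$. Consider the algebra on $\lambda$ whose operations are $\varphi\rest\lambda$ and $\kappa$ unary functions that enumerate $L_y$ from $y$. If $Z$ is closed in this algebra and $L\in\mathcal L_J$, then
\[
L\cap Z\ne\emptyset\iff W(L)\cap Z\ne\emptyset .
\]
The forward direction uses closure under $\varphi$. Conversely, if $y\in W(L)\cap Z$, then $L$ meets $L_y$, and $L_y\subseteq Z$.

Choose $\seq{(x_j,Z_j):j<\kappa}\in\mathcal G$ closed in this algebra, and let $L=\{x_j:j\in J\}$. Then
\[
J=\{j<\kappa:W(L)\cap Z_j\neq\emptyset\}.
\]
So $J$ is determined by one member of $\mathcal G$ and two vertices of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The class $\K$ is closed under isomorphisms, closed substructures, and directed unions. So there are pairwise matching $A_1,A_2,A_3\in\K$ whose union receives a homomorphism from a member of $\mathcal F$. Restrict the $A_i$ to the finite image of this homomorphism, discarding function values outside it. The restrictions still belong to $\K$ and match, and their union is still not in $\K$. We may therefore assume that the $A_i$ are finite. Write $A_{ij}=A_i\cap A_j$ and $D=A_1\cap A_2\cap A_3$.

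Let $\Gamma$ be a tripartite graph with parts labeled $12$, $13$, and $23$. Form a structure $M(\Gamma)$ as the union of the following pieces, disjoint except where specified:
\begin{itemize}
\item one copy of $D$;
\item for each vertex in part $ij$, a copy of $A_{ij}$ over $D$;
\item for each edge between the parts $ij$ and $ik$, a copy of $A_i$ over the copies attached to its endpoints.
\end{itemize}

\noindent\textbf{Claim.} If $\Gamma$ is triangle-free, then $M(\Gamma)\in\K$.

\medskip
\noindent\textbf{Proof of Claim.} It suffices to treat finite $\Gamma$, by induction on the number of vertices. If $\Gamma$ is complete, it has at most two vertices, and $M(\Gamma)$ is a copy of $D$, of some $A_{ij}$, or of some $A_i$. Otherwise let $s,t$ be distinct nonadjacent vertices. Then $M(\Gamma)$ is the union of $M(\Gamma-s)$ and $M(\Gamma-t)$. These match over $M(\Gamma-s-t)$, so free amalgamation applies. \hfill$\dagger_{\text{Claim}}$

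\medskip
Conversely, for $B\in\K$ define a tripartite graph $\Delta(B)$. Its part $ij$ consists of the homomorphisms $A_{ij}\to B$. Vertices in the parts $ij$ and $ik$ are adjacent when they have a common extension to a homomorphism $A_i\to B$. A triangle would give a homomorphism $A_1\cup A_2\cup A_3\to B$, so $\Delta(B)$ is triangle-free. If $|B|\le\lambda$, then $\Delta(B)$ has size at most $\lambda$.

An embedding of $M(\Gamma)$ into $B$ induces a homomorphism $\Gamma\to\Delta(B)$. By the Claim, the structures $M(\Gamma_J)$ belong to $\K$, and they have size at most $\lambda$. By Lemma \ref{invariant}, a given $B\in\K$ of size at most $\lambda$ embeds $M(\Gamma_J)$ for at most $\lambda$ sets $J$. There are $2^\kappa>\lambda$ nonempty sets $J\subseteq\kappa$, so $\univ(\K,\lambda)\ge2^\kappa$.
\end{proof}

\end{document}
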